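\documentclass[11pt, letterpaper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\lc}{[\![}
\newcommand{\1}[1]{{\boldsymbol 1_{\{#1\}}}}
\newcommand{\oo}{\boldsymbol 1}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\oP}{\overline{\mathbb{P}}}
\newcommand{\oE}{\overline{\mathbb{E}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Dcal}{{\mathcal D}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Gcal}{{\mathcal G}}
\newcommand{\Hcal}{{\mathcal H}}
\newcommand{\Kcal}{{\mathcal K}}
\newcommand{\Lcal}{{\mathcal L}}
\newcommand{\Wcal}{{\mathcal W}}
\newcommand{\Xcal}{{\mathcal X}}
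\DeclareMathOperator{\Cp}{Cap}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A converse to the theorems of Novikov and L\'epingle--M\'emin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which predictable characteristics force a stochastic exponential to be a uniformly integrable martingale. The largest loss of mass compatible with given characteristics is bounded, from above and from below, by values of optimal stopping problems. As a consequence, a localized form of Novikov's condition has the sharp constant for each individual law of the quadratic variation, and the condition of L\'epingle and M\'emin has the analogous property when jumps are bounded. In the continuous case we show that Novikov's condition with a path-dependent lower function is necessary as well as sufficient. Applications include exact forms of the marginal moment condition and of Bene\v{s}' condition.

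{\bf MSC2020 subject classification:} Primary 60G44; secondary: 60G30, 60G40, 60G22.
\end{abstract}

\section{Introduction}

Let $M$ be a continuous local martingale with quadratic variation $V=[M,M]$. The best known answer to the question of \citet{Girsanov}, whether the stochastic exponential $Z=\Ecal(M)$ is a uniformly integrable martingale, is the sufficient condition $\E[e^{V_\infty/2}]<\infty$ of \citet{Novikov}. \citet{LM} found its counterpart for processes with jumps. These conditions are useful because they involve only the predictable characteristics of $M$. Nothing has to be known about how the characteristics depend on the noise that drives $M$, and no auxiliary measure has to be analyzed. But they fail in many simple cases where $Z$ is a martingale. One would therefore like to know how much can be achieved with this information: \emph{which characteristics force $Z$ to be a uniformly integrable martingale?} The word ``force'' is needed. By Remark~2 of \citet{Ruf}, two continuous local martingales can share their quadratic variation while only one of their exponentials is a martingale.

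Our answer is given in terms of the quantity
\[
\Cp(A)=\inf\Big\{\E\big[e^{A_\sigma}\1{\sigma<\infty}\big] : \text{$\sigma$ is a stopping time and $A_\sigma$ is bounded}\Big\},
\]
which we call the capacity of the nondecreasing process $A$. It vanishes if $\E[e^{A_\infty}]<\infty$, and in many other cases. Take any continuous nondecreasing process $V$ with $V_0=0$, in its own filtration, and let $\lambda_*$ be the supremum of all $\lambda\ge0$ with $\Cp(\lambda^2V/2)=0$. We prove that for $0\le\lambda<\lambda_*$, the process $\Ecal(\lambda M)$ is a uniformly integrable martingale for every continuous local martingale $M$ whose quadratic variation has the law of $V$. For $\lambda>\lambda_*$ we construct such an $M$ for which this is false. Both statements are cases of a two-sided inequality, Theorem~\ref{T:main}, which holds for arbitrary characteristics, including unbounded jumps, jumps at predictable times, and jumps of $Z$ to zero.

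In the continuous case we also settle the boundary case. Theorem~\ref{T:exact} shows that the law of $V$ forces uniform integrability if and only if Novikov's condition holds after subtracting a lower function of Brownian motion from the exponent, provided this lower function may depend on the path of $V$. Moreover, in concrete situations one can decide whether the capacity vanishes. We determine all laws $\mu$ such that $\Ecal(\theta\cdot W)$ is a martingale whenever each $\theta_t^2$ has law $\mu$, and we find the exact growth that is allowed when $\theta$ is a function of a fractional Brownian motion coupled to the Brownian motion $W$ in an unspecified way.

Earlier work falls into three groups. The first weakens the classical conditions; see \citet{Kazamaki}, \citet{Novikov79}, \citet{KS}, \citet{CS}, \citet{Ruf}, and \citet{Krylov}. Optimality there means that \emph{some} local martingale defeats a smaller constant, as in \citet{Novikov} and \citet{Sokol}. It does not say what happens for a given law that violates the condition. The second group gives necessary and sufficient conditions for a single $M$; see \citet{KLS}, \citet{LR}, and \citet{Chik}. These involve $M$ itself or the measure that $Z$ induces. The paper of \citet{LR} is our starting point. It shows that the gap in the conditions of L\'epingle and M\'emin is accounted for by a correction term that is extended locally integrable under the F\"ollmer measure of $Z$. It also points out that such a term is hard to find, and asks how far one can get without it. The results below show how far one can get from the characteristics alone. The third group solves specific models, for instance \citet{MU} and \citet{BX} for diffusions, and \citet{Gassiat} and \citet{GJJ} for Volterra processes. We know of no earlier converse that applies to an arbitrary prescribed law. In spirit, our result resembles the converse to dominated convergence of \citet{BD}: a sufficient condition becomes necessary once the law is fixed and the information is allowed to vary.

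Here is the idea behind the converse. Under the measure induced by $Z$, the process $\log Z$ grows like $V/2$. If $\Cp(cV)>0$ for some $c<1/2$, a version of Frostman's lemma produces a local martingale $L\le e^{cV}$ that loses all its mass. We generate $V$ piece by piece. As long as $Z$ stays above a multiple of $e^{cV}$, the next piece is drawn from the law tilted by $L$. Under the original measure $Z$ rarely stays that high, so rarely that the tilt can be compensated on the remaining event, and $V$ keeps its law. Under the measure induced by $Z$ the tilt persists forever with positive probability, and then $V$ explodes.

Section~\ref{S:prelim} fixes notation, and Section~\ref{S:cap} develops the capacity. The main theorems are stated and proved in Section~\ref{S:main}. Section~\ref{S:explicit} derives the explicit criteria. The counterexamples in Section~\ref{S:examp} mark the limits of the results.

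\section{Notation and preliminaries}\label{S:prelim}

Unexplained notation is that of \citet{JS}. Stochastic bases satisfy the usual conditions. We write $X^\sigma$ for the process $X$ stopped at $\sigma$, and $X_\infty$ for its limit when this exists. The superscripts $\alpha$ and $\beta$ denote powers.

Fix a stochastic basis $(\Omega,\Fcal,\F,\P)$. A \emph{pair of characteristics} $(C,\nu)$ consists of a continuous adapted nondecreasing process $C$ with $C_0=0$ and a predictable random measure $\nu$ on $(0,\infty)\times([-1,\infty)\setminus\{0\})$ such that, for all $\omega$ and $t$,
\[
(x^2\wedge|x|)*\nu_t<\infty,\qquad \nu(\{t\}\times\R)\le1,\qquad \int x\,\nu(\{t\},\dd x)=0.
\]
If $M$ is a local martingale with $\Delta M\ge-1$ and jump measure $\mu^M$, then $[M^c,M^c]$ and the compensator $\nu^M$ of $\mu^M$ have versions that form such a pair.

An \emph{extension} is a stochastic basis $(\Omega',\Fcal',\F',\P')$ together with a measure preserving map $\pi:\Omega'\to\Omega$ such that $\pi^{-1}(\Fcal_t)\subset\Fcal'_t$ for all $t$. Objects on $\Omega$ are lifted to $\Omega'$ without change of notation. Stopping times remain stopping times, but martingales are not required to remain martingales.

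\begin{definition}[Realization and maximal defect]
A \emph{realization} of $(C,\nu)$ is a local martingale $M$ on some extension with $M_0=0$, $[M^c,M^c]=C$, and $\nu^M=\nu$. The \emph{maximal defect} is
\[
\delta(C,\nu)=\sup\big\{1-\E'[\Ecal(M)_\infty] : \text{$M$ is a realization of $(C,\nu)$}\big\}.
\]
If $\nu=0$ we write $V$ for $C$ and $\delta(V)$ for $\delta(V,0)$. \qed
\end{definition}

Realizations always exist; see Lemma~\ref{L:coupling}. Clearly $\delta(C,\nu)=0$ if and only if $\Ecal(M)$ is a uniformly integrable martingale for every realization.

Questions about laws are a special case. Let $\V$ be the space of continuous nondecreasing functions $v:\R_+\to\R_+$ with $v_0=0$. Given a law $\P$ on $\V$, the \emph{canonical basis} is $\V$ with the usual augmentation of the filtration of the coordinate process $V$. Taking $\pi=[M,M]$, we see that the realizations of $(V,0)$ are exactly the continuous local martingales, started at zero and defined on any basis, whose quadratic variation has law $\P$.

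For $\alpha\in(0,\infty)\setminus\{1\}$ define
\[
K^{(\alpha)}=\frac{\alpha(\alpha-1)}{2}\,C+\psi_\alpha*\nu,\qquad
R^{(\alpha)}=\frac{1}{\alpha-1}\log\Ecal\big(K^{(\alpha)}\big),
\]
where $\psi_\alpha(x)=(1+x)^\alpha-1-\alpha x$. If $\alpha<1$, then $-(x^2\wedge|x|)\le\psi_\alpha\le0$ and
\[
1+\Delta K_t^{(\alpha)}=1-\nu(\{t\}\times\R)+\int(1+x)^\alpha\,\nu(\{t\},\dd x)>0,
\]
so $R^{(\alpha)}$ is finite-valued and c\`adl\`ag. If $\alpha>1$, we set $R^{(\alpha)}=\infty$ where $K^{(\alpha)}=\infty$. In both cases $R^{(\alpha)}$ is predictable and nondecreasing. We call it the \emph{R\'enyi process} of order~$\alpha$; for $\alpha<1$, the process $-K^{(\alpha)}$ has the form of a Hellinger process, as in Chapter~IV of \citet{JS}. If $\nu=0$ then $R^{(\alpha)}=\alpha V/2$. The formal limit at $\alpha=1$ is the process of L\'epingle and M\'emin,
\[
B=\frac12\,C+\big((1+x)\log(1+x)-x\big)*\nu .
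\]
The next lemma is a standard multiplicative decomposition.

\begin{lemma}\label{L:S}
Let $M$ be a realization, $Z=\Ecal(M)$, and $\sigma$ a stopping time such that $(R^{(\alpha)})^\sigma$ is finite-valued. Then $S^{(\alpha)}=Z^\alpha e^{(1-\alpha)R^{(\alpha)}}$, stopped at $\sigma$, is a nonnegative local martingale. If $\alpha<1$, then $Z_\infty=0$ on $\{R^{(\alpha)}_\infty=\infty\}$.
\end{lemma}

\begin{proof}
Stop all processes at $\sigma$ and write $K=K^{(\alpha)}$. The exponential formula gives $Z^\alpha=\Ecal(N+K)$ with the local martingale $N=\alpha M+\psi_\alpha*\mu^M-\psi_\alpha*\nu$. The predictable process $(1+\Delta K)^{-1}$ is locally bounded, and Yor's product formula yields $\Ecal(N+K)=\Ecal(K)\,\Ecal((1+\Delta K)^{-1}\cdot N)$. This proves the first claim. The second holds because $S^{(\alpha)}$ has a finite limit.
\end{proof}

\section{The notion of capacity}\label{S:cap}

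\begin{definition}[Capacity]
Let $A$ be a predictable nondecreasing $[0,\infty]$--valued process with $A_0=0$. A $[0,\infty]$--valued $\F$--stopping time $\sigma$ is a \emph{cut} for $A$ if $A_\sigma$ is bounded by a constant almost surely. The \emph{capacity} $\Cp(A)$ is the infimum of $\E[e^{A_\sigma}\1{\sigma<\infty}]$ over all cuts. \qed
\end{definition}

The capacity is nondecreasing in $A$, and $\P(A_\infty=\infty)\le\Cp(A)\le1$. The condition $\Cp(A)=0$ is a weighted form of the extended local boundedness of \citet{LR}, which corresponds to omitting the factor $e^{A_\sigma}$.

Suppose now that $A$ is finite-valued and c\`adl\`ag. We set $\tau_0=0$ and
\begin{equation}\label{eq:tau}
\tau_k=\inf\{t\ge0:A_t\ge k\},\qquad \Hcal_k=\Fcal_{\tau_k-},\qquad k\in\N=\{1,2,\dots\}.
\end{equation}
These $\tau_k$ are strictly positive predictable times that increase to infinity. The following lemma is a martingale version of Frostman's lemma, or of the max-flow min-cut theorem on trees as used by \citet{Lyons}.

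\begin{lemma}[Frostman lemma for martingales]\label{L:frostman}
Let $A$ be finite-valued and c\`adl\`ag.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{L:frostman:1} There is an $(\Hcal_k)$--martingale $(L_k)_{k\in\N}$ with $0\le L_k\le e^k\1{\tau_k<\infty}$ and $\E[L_1]\ge\Cp(A)$.
\item\label{L:frostman:2} Suppose $A_\infty<\infty$. Then $\Cp(A)=0$ if and only if every local martingale $X$ with $0\le X\le e^A$ is a uniformly integrable martingale.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g_k=e^k\1{\tau_k<\infty}$. We first show that
\begin{equation}\label{eq:gJ}
\E[g_J]\ge\Cp(A)\quad\text{for every bounded $(\Hcal_k)$--stopping time $J$.}
\end{equation}
Since $\{J=k\}\in\Fcal_{\tau_k-}$, the time $\rho=\tau_J$ is predictable. Let $(\rho_j)$ announce it. Then $q_j=\P(\rho<\infty\mid\Fcal_{\rho_j})$ converges to $\1{\rho<\infty}$. Let $\sigma_i$ be the first $\rho_j$ with $j\ge i$ and $q_j>1/2$, and $\sigma_i=\infty$ if there is none. On $\{\rho<\infty\}$ we have $\sigma_i<\rho$. On $\{\rho=\infty\}$ we have $A_\infty\le J$, and $\sigma_i=\infty$ for large $i$. Thus $A_{\sigma_i}\le J$, each $\sigma_i$ is a cut, and $\Cp(A)\le\E[e^J\1{\sigma_i<\infty}]\to\E[g_J]$.

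For $n\in\N$ define $U^n_n=g_n$ and $U^n_k=g_k\wedge\E[U^n_{k+1}\mid\Hcal_k]$ for $k<n$. If $J$ is the first $k$ with $U^n_k=g_k$, then $\E[U^n_1]=\E[g_J]\ge\Cp(A)$ by \eqref{eq:gJ}. As $n$ increases, $U^n_k$ decreases to a limit $U_k$, and $U_k=g_k\wedge\E[U_{k+1}\mid\Hcal_k]$. With $0/0=0$, put
\[
L_1=U_1,\qquad L_{k+1}=L_k\,\frac{U_{k+1}}{\E[U_{k+1}\mid\Hcal_k]}.
\]
By induction $L_k\le U_k$. In particular $L_k$ vanishes where the denominator does, so $(L_k)$ is a martingale. This proves \ref{L:frostman:1}.

For \ref{L:frostman:2}, let $0\le X\le e^A$ be a local martingale and $\sigma$ a cut. Then $X^\sigma$ is bounded, so $\E[X_0]=\E[X_\sigma]\le\E[X_\infty]+\E[e^{A_\sigma}\1{\sigma<\infty}]$. Hence $\Cp(A)=0$ gives $\E[X_\infty]=\E[X_0]$. Conversely, suppose $\Cp(A)>0$. For $j\ge k$ the martingales $\E[L_j\mid\Fcal_t]$ and $\E[L_k\mid\Fcal_t]$ agree on $\lc0,\tau_k\lc$, because $O\cap\{t<\tau_k\}\in\Hcal_k$ for $O\in\Fcal_t$. They therefore define a single process $X$, with $0\le X\le e^{A+1}$. It is a local martingale since $A$ is locally bounded. On $\{\tau_k=\infty\}$ we have $X_\infty=L_k=0$. So $X_\infty=0$, while $\E[X_0]>0$, and $X/e$ is the required local martingale.
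\end{proof}

\begin{example}
Let $0=t_0<\dots<t_n=\infty$ and suppose $\E[\exp(A_{t_i}-A_{t_{i-1}})]<\infty$ for each $i$. On the $i$th interval, a local martingale $0\le X\le e^A$ is dominated by an $\Fcal_{t_{i-1}}$--measurable multiple of an integrable random variable. Hence $\E[X_{t_i}\mid\Fcal_{t_{i-1}}]=X_{t_{i-1}}$, and $\Cp(A)=0$. So the capacity contains the familiar piecewise use of Novikov's condition. \qed
\end{example}

\section{Characteristics that force the martingale property}\label{S:main}

Subsections~\ref{SS:general} and~\ref{SS:cont} contain the statements. The construction of realizations is carried out in Subsection~\ref{SS:aux}, and the proofs follow it.

\subsection{Results in the general case}\label{SS:general}

\begin{theorem}[Two-sided bound for the maximal defect]\label{T:main}
Let $(C,\nu)$ be any pair of characteristics, and let $0<\alpha<1<\beta$. Then, with $c_\alpha=2^{-1/(1-\alpha)}/(4e)$,
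\[
c_\alpha\,\Cp\big(R^{(\alpha)}\big)\ \le\ \delta(C,\nu)\ \le\ \Cp\big(R^{(\beta)}\big)^{1-1/\beta}.
\]
\end{theorem}

\begin{remark}
Two comments on the scope of the theorem are in order.
\begin{itemize}
\item The upper bound is a localized form of the classical argument based on H\"older's inequality. The substance of the theorem is the lower bound.
\item Let $\alpha_*$ be the supremum of all $\alpha$ with $\Cp(R^{(\alpha)})=0$, where $\sup\emptyset=0$. Then $\delta(C,\nu)=0$ if $\alpha_*>1$, and $\delta(C,\nu)>0$ if $\alpha_*<1$. At $\alpha_*=1$ both behaviors occur; see Section~\ref{S:examp}. Theorem~\ref{T:exact} covers this case when $\nu=0$. With jumps we do not decide it. Note that $\alpha_*>1$ requires $K^{(\beta)}$ to be finite for some $\beta>1$. \qed
\end{itemize}
\end{remark}

\begin{corollary}[Converse to Novikov's theorem]\label{C:novikov}
Let $\P$ be any law on $\V$, and on the canonical basis define $\lambda_*=\sup\{\lambda\ge0:\Cp(\lambda^2V/2)=0\}$. If $|\lambda|<\lambda_*$, then $\Ecal(\lambda M)$ is a uniformly integrable martingale for every continuous local martingale $M$ with $M_0=0$ such that $[M,M]$ has law $\P$. If $|\lambda|>\lambda_*$, this fails for at least one such $M$.
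\end{corollary}

\begin{proof}
The R\'enyi processes of $(\lambda^2V,0)$ are $\alpha\lambda^2V/2$. Apply Theorem~\ref{T:main} with $\alpha$ and $\beta$ close to one.
\end{proof}

\begin{corollary}[Converse to the theorem of L\'epingle and M\'emin]\label{C:LM}
Suppose $\nu$ charges only jumps in $[-1,\kappa]$ for some constant $\kappa$. If $\Cp(cB)=0$ for some $c>1$, then $\delta(C,\nu)=0$. If $\delta(C,\nu)=0$, then $\Cp(cB)=0$ for all $c\in(0,1)$.
\end{corollary}

\begin{proof}
Let $q(\alpha,x)=\alpha\int_0^1(1-s)(1+sx)^{\alpha-2}\dd s$. Taylor's formula gives $\psi_\alpha(x)=(\alpha-1)x^2q(\alpha,x)$ and $(1+x)\log(1+x)-x=x^2q(1,x)$. On $[1/2,2]\times[-1,\kappa]$ the integrand is at most $(1-s)^{-1/2}$, so $q$ is continuous and strictly positive there. As $\alpha\to1$, it follows that $q(\alpha,\cdot)/q(1,\cdot)\to1$ and $\Delta K^{(\alpha)}\to0$ uniformly. For each $\varepsilon>0$ we thus have $(1-\varepsilon)B\le R^{(\alpha)}\le(1+\varepsilon)B$ when $\alpha$ is close to one, and Theorem~\ref{T:main} applies.
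\end{proof}

\subsection{Results in the continuous case}\label{SS:cont}

Let $W$ be a Brownian motion. A continuous function $\varphi:\R_+\to\R$ is a \emph{lower function} if $\sup_u(W_u-\varphi(u))=\infty$ almost surely. Otherwise the supremum is almost surely finite by the zero-one law, and $\varphi$ is an \emph{upper function}. It is known that $\varphi(V)$ may be subtracted from the exponent in Novikov's condition if $\varphi$ is a lower function; see \citet{Novikov79}, \citet{KS}, and \citet{CS}. We allow the correction to depend on the path.

\begin{definition}[Lower functional]
A Borel map $\Phi:\V\to[-\infty,\infty]$ is a \emph{lower functional} if the following holds on every stochastic basis. Whenever $\tau>0$ is a predictable time and $N$ is a continuous local martingale on $\lc0,\tau\lc$ with $N_0=0$, we have
\[
\sup_{t<\tau}\big(N_t-\Phi([N,N]^t)\big)=\infty\quad\text{almost surely on }\{[N,N]_{\tau-}=\infty\}.
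\]
Here $[N,N]^t\in\V$ is the path stopped at $t$. \qed
\end{definition}

This notion does not refer to any particular law. By the Dambis--Dubins--Schwarz theorem, each lower function gives a lower functional with $\Phi(v^t)=\varphi(v_t)$. The choice $\Phi=0$ below is Novikov's condition.

\begin{theorem}[A necessary and sufficient Novikov condition]\label{T:exact}
For a law $\P$ on $\V$ the following conditions are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{T:exact:a} $\Ecal(M)$ is a uniformly integrable martingale for every continuous local martingale $M$ with $M_0=0$ such that $[M,M]$ has law $\P$.
\item\label{T:exact:b} There is a lower functional $\Phi$ such that
\[
\E\Big[\sup_{t\ge0}\,\exp\Big(\frac12V_t-\Phi(V^t)\Big)\Big]<\infty.
\]
\end{enumerate}
\end{theorem}

The last result of this subsection refines Corollary~\ref{C:novikov} to second order.

\begin{theorem}[Second order refinement]\label{T:gauge}
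Let $V$ be continuous, adapted, and nondecreasing with $V_0=0$. Suppose $h(u)=u/2+\varphi(u)$ is an increasing homeomorphism of $\R_+$.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{T:gauge:1} If $\varphi$ is an upper function, then $\Cp(h(V))=0$ implies $\delta(V)=0$.
\item\label{T:gauge:2} If $-\varphi$ is an upper function, then $\delta(V)=0$ implies $\Cp(h(V))=0$.
\end{enumerate}
\end{theorem}

Thus the sufficient and the necessary capacity conditions differ by a term of order $\sqrt{V\log\log V}$ in the exponent. Examples~\ref{E:1} and~\ref{E:2} show that each implication fails for every $\varphi$ that violates its hypothesis.

\subsection{Some auxiliary results}\label{SS:aux}

We start from the decoupled version of a process with given characteristics, which goes back to \citet{Jacod}. Let $\D$ be the space of c\`adl\`ag paths that start at zero and have jumps at least $-1$. Let $M$ be its coordinate process and $\Dcal_t=\sigma(M_s:s\le t)$. For each $\omega$ there is a unique law $\Pi_\omega$ on $\D$ under which $M$ is a local martingale with the deterministic characteristics $(C(\omega),\nu(\omega))$. Under this law $M$ has independent increments, and
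\begin{equation}\label{eq:cf}
\int e^{iu(M_t-M_s)}\,\dd\Pi_\omega=\Ecal(\Psi-\Psi^s)_t(\omega),\quad\text{where}\quad\Psi=-\frac{u^2}{2}\,C+(e^{iux}-1-iux)*\nu,
\end{equation}
for $s\le t$ and $u\in\R$; see Theorems~II.4.15 and~II.5.2 in \citet{JS}. By \eqref{eq:cf}, $\Pi$ is a kernel. On $\Omega\times\D$ we define
\[
\oP(\dd\omega,\dd m)=\P(\dd\omega)\,\Pi_\omega(\dd m),\qquad
Z_t=e^{M_t-C_t/2}\prod_{s\le t}(1+\Delta M_s)e^{-\Delta M_s},
\]
and we write $\Pi\xi(\omega)=\int\xi(\omega,m)\,\Pi_\omega(\dd m)$.

The process $Z$ is a martingale under each $\Pi_\omega$. Indeed, for $\alpha<1$ the local martingale $S^{(\alpha)}$ of Lemma~\ref{L:S} is bounded in $L^{1/\alpha}(\Pi_\omega)$ over stopping times $\sigma\le t$, and so it is a martingale. Therefore $(\Pi Z_t)^\alpha\ge\Pi Z_t^\alpha=\Ecal(K^{(\alpha)})_t\ge1+K^{(\alpha)}_t$, which tends to one as $\alpha\uparrow1$ by dominated convergence.

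Fix a finite-valued c\`adl\`ag predictable nondecreasing process $A$ with $A_0=0$. With the notation \eqref{eq:tau}, set
\[
\Kcal_k^-=\Hcal_k\vee\sigma(M^{\tau_{k-1}}),\qquad\Kcal_k=\Hcal_k\vee\sigma(M^{\tau_k}),\qquad k\in\N.
\]
Then $\Kcal_k^-\subset\Kcal_k\subset\Kcal_{k+1}^-$. Since $\Psi$ is predictable, $\Psi^{\tau_k}$ is $\Hcal_k$--measurable. By \eqref{eq:cf}, the law of $M^{\tau_k(\omega)}$ under $\Pi_\omega$ is an $\Hcal_k$--measurable function of $\omega$. Hence $\Pi\xi$ is $\Hcal_k$--measurable whenever $\xi\ge0$ is $\Kcal_k$--measurable. It follows that
\begin{equation}\label{eq:CI}
\oE[\eta\mid\Kcal_k]=\E[\eta\mid\Hcal_k]\quad\text{for every bounded $\Fcal$--measurable $\eta$.}
\end{equation}

\begin{definition}[Flow]
A \emph{flow} is a sequence $F=(F_k)_{k\in\N}$ of bounded nonnegative random variables on $\Omega\times\D$ such that $F_k$ is $\Kcal_k^-$--measurable, vanishes on $\{\tau_k=\infty\}$, and satisfies
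\[
\Pi F_k\le1\qquad\text{and}\qquad\oE[F_{k+1}\mid\Kcal_k]\le F_k.
\]
Its \emph{gain} at stage $k$ is $\Gamma_k(F)=\oE[F_kZ_{\tau_{k-1}}]=\oE[F_kZ_{\tau_k}]$. \qed
\end{definition}

The two expressions for the gain agree because $Z$ is a $\Pi_\omega$--martingale. A flow is a rule for choosing the $k$th piece of the characteristics after seeing the first $k-1$ pieces of $M$, with the option of giving up. The key lemma says that half of any such rule can be completed to a realization.

\begin{lemma}[Completion of a flow]\label{L:coupling}
Let $F$ be a flow with $\sum_k\Pi F_k<\infty$ almost surely. Then there is a probability measure $\P'$ on $\Omega\times\D$ with first marginal $\P$ such that $M$ is a realization of $(C,\nu)$ in the usual augmentation of $(\Fcal_t\otimes\Dcal_t)_{t\ge0}$, and
\[
1-\E'\big[Z_\infty\1{A_\infty<\infty}\big]\ge\frac12\limsup_{k\to\infty}\Gamma_k(F).
\]
\end{lemma}

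\begin{proof}
\emph{Step 1: the measure.} Put $f_k=F_k/2$ and $\widehat f_k=\oE[f_{k+1}\mid\Kcal_k]\le f_k$. Define $D_1=f_1+1-\Pi f_1$ and, recursively,
\[
J_k=\frac{D_k-\widehat f_k}{1-\Pi\widehat f_k},\qquad D_{k+1}=f_{k+1}+(1-\Pi f_{k+1})J_k.
\]
The denominators are at least $1/2$. By induction, $D_k$ is bounded and $\Kcal_k^-$--measurable, $J_k$ is $\Kcal_k$--measurable, and
\[
D_k\ge f_k,\qquad J_k\ge0,\qquad\Pi D_k=\Pi J_k=1.
\]
By \eqref{eq:CI},
\[
\oE[\Pi f_{k+1}\mid\Kcal_k]=\E[\Pi f_{k+1}\mid\Hcal_k]=\oE[\widehat f_k\mid\Hcal_k]=\Pi\widehat f_k.
\]
The identity
\[
D_{k+1}-D_k=(f_{k+1}-\widehat f_k)-(\Pi f_{k+1}-\Pi\widehat f_k)J_k
\]
now shows that $(D_k)$ is a $(\Kcal_k)$--martingale under $\oP$. It also gives $\Pi|D_{k+1}-D_k|\le2(\Pi f_{k+1}+\Pi\widehat f_k)$. The bounded variables $\Pi f_{k+1}$ are almost surely summable, and so are their conditional expectations $\Pi\widehat f_k$ by the conditional Borel--Cantelli lemma. Thus $D_k$ converges in $L^1(\Pi_\omega)$ for almost every $\omega$, and its $\oP$--almost sure limit $D$ satisfies $\Pi D=1$. Consequently $\P'=D\cdot\oP$ is a probability measure with first marginal $\P$, and $D_k=\oE[D\mid\Kcal_k]$.

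\emph{Step 2: the characteristics.} By Theorem~II.2.42 and Proposition~II.2.29 in \citet{JS}, $M$ is a local martingale with characteristics $(C,\nu)$ if and only if $e^{iuM}-e^{iuM_-}\cdot\Psi$ is a local martingale for each $u\in\R$. Fix $u$. The variation of $\Psi$ is $\F$--predictable, hence locally bounded. Let $\rho$ be an $\F$--stopping time such that $\Psi^\rho$ has bounded variation. It suffices to show that the bounded process $N=(e^{iuM}-e^{iuM_-}\cdot\Psi)^\rho$ is a $\P'$--martingale. We know that $N(\omega,\cdot)$ is a $\Pi_\omega$--martingale.

Let $s<t$ and $O=O_1\times O_2$ with $O_1\in\Fcal_s$ and $O_2\in\Dcal_s$. Set $\xi_k=\oo_O(N_{t\wedge\tau_k}-N_{s\wedge\tau_k})$. This variable vanishes unless $s<\tau_k$. It is $\Kcal_k$--measurable, since $O_1\cap\{s<\tau_k\}$, $\rho\wedge\tau_k$, and $\Psi^{\tau_k}$ are $\Hcal_k$--measurable. Therefore
\[
\E'[\xi_k-\xi_{k-1}]=\E\big[\Pi\big(D_k(\xi_k-\xi_{k-1})\big)\big].
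\]
For fixed $\omega$, the difference $\xi_k-\xi_{k-1}$ is $\oo_O$ times the increment of $N$ over the deterministic, possibly empty, interval $(s\vee\tau_{k-1},t\wedge\tau_k]$. The factor $D_k\oo_O$ is $\Dcal_{s\vee\tau_{k-1}}$--measurable. So the right-hand side is zero. Summing over $k$ and using bounded convergence gives $\E'[\oo_O(N_t-N_s)]=0$. Thus $N$ is a $\P'$--martingale for $(\Fcal_t\otimes\Dcal_t)$ and, being bounded and right-continuous, for its usual augmentation.

\emph{Step 3: the defect.} Under $\P'$ the process $Z=\Ecal(M)$ is a nonnegative supermartingale. As $Z_{\tau_k}\1{\tau_k<\infty}$ is $\Kcal_k$--measurable and $D_k\ge F_k/2$,
\[
1-\E'\big[Z_\infty\1{\tau_k=\infty}\big]\ge\E'\big[Z_{\tau_k}\1{\tau_k<\infty}\big]\ge\frac12\,\Gamma_k(F).
\]
The events $\{\tau_k=\infty\}$ increase to $\{A_\infty<\infty\}$, which concludes the proof.
\end{proof}

\begin{lemma}[From capacity to a realization]\label{L:envelope}
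Let $\varepsilon\in(0,1)$, and suppose that
\begin{equation}\label{eq:envelope}
\Pi\Big(Z_t\,\1{Z_s\ge\varepsilon\exp(A_s)\text{ for all }s\le t}\Big)\ge\frac12\quad\text{for all $\omega$ and $t$.}
\end{equation}
Then some realization satisfies $1-\E'[Z_\infty\1{A_\infty<\infty}]\ge\varepsilon\Cp(A)/(4e)$.
\end{lemma}

\begin{proof}
Take $(L_k)$ from Lemma~\ref{L:frostman}\ref{L:frostman:1}. For $k\ge0$ let $I_k$ be the indicator of the event that $\tau_k<\infty$ and $Z_{\tau_j}\ge\varepsilon e^j$ for all $j\le k$. Put
\[
F_k=\frac{\varepsilon}{e}\,L_kI_{k-1}.
\]
Markov's inequality gives $\Pi I_{k-1}\le e^{1-k}/\varepsilon$. Hence $\Pi F_k\le e^{-k}L_k\le1$ and $\sum_k\E[\Pi F_k]<\infty$. By \eqref{eq:CI}, $\oE[F_{k+1}\mid\Kcal_k]=(\varepsilon/e)L_kI_k\le F_k$, so $F$ is a flow. Since $A_{\tau_j}\ge j$ on $\{\tau_j<\infty\}$, the hypothesis gives $\Pi(I_{k-1}Z_{\tau_{k-1}})\ge1/2$ on $\{L_k>0\}$. Thus $\Gamma_k(F)\ge\varepsilon\E[L_k]/(2e)\ge\varepsilon\Cp(A)/(2e)$, and Lemma~\ref{L:coupling} applies.
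\end{proof}

\subsection{Proofs of Theorems~\ref{T:main} and~\ref{T:gauge}}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $M$ be any realization, $Z=\Ecal(M)$, and $\sigma$ a cut for $R^{(\beta)}$. By Lemma~\ref{L:S}, the variables $Z_{\sigma\wedge\rho}$, with $\rho$ a stopping time, are bounded in $L^\beta$. Hence $\E'[Z_\sigma]=1$, and
\begin{equation}\label{eq:defect}
1-\E'[Z_\infty]\le\E'\big[Z_\sigma\1{\sigma<\infty}\big].
\end{equation}
Since $Z_\sigma=(S^{(\beta)}_\sigma)^{1/\beta}(e^{R^{(\beta)}_\sigma})^{1-1/\beta}$ and $\E'[S^{(\beta)}_\sigma]\le1$, H\"older's inequality bounds the right-hand side by $\E[e^{R^{(\beta)}_\sigma}\1{\sigma<\infty}]^{1-1/\beta}$. This gives the upper bound.

For the lower bound we verify \eqref{eq:envelope} with $A=R^{(\alpha)}$ and $\varepsilon=2^{-1/(1-\alpha)}$. Fix $\omega$, and let $\rho=\inf\{s:Z_s<\varepsilon e^{A_s}\}$. On $\{\rho<\infty\}$ right-continuity gives $Z_\rho\le\varepsilon e^{A_\rho}$, and so $Z_\rho=Z_\rho^\alpha Z_\rho^{1-\alpha}\le\varepsilon^{1-\alpha}S^{(\alpha)}_\rho$. As $Z$ is a $\Pi_\omega$--martingale,
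\[
\Pi\big(Z_t\1{\rho\le t}\big)=\Pi\big(Z_\rho\1{\rho\le t}\big)\le\varepsilon^{1-\alpha}=\frac12.
\]
Together with $\Pi Z_t=1$ this is \eqref{eq:envelope}. Now apply Lemma~\ref{L:envelope}, and recall from Lemma~\ref{L:S} that $Z_\infty=0$ on $\{A_\infty=\infty\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:gauge}]
\ref{T:gauge:1}: Let $M$ be a realization and $\sigma$ a cut for $h(V)$. Then $V_\sigma$ is bounded, \eqref{eq:defect} holds, and $Z_\sigma\cdot\P'$ is a probability measure. Under it, $N=(M-V)^\sigma$ is a continuous local martingale with quadratic variation $V^\sigma$, and $\log Z_\sigma-h(V_\sigma)=N_\sigma-\varphi(V_\sigma)$. We split according to whether this quantity exceeds $\kappa>0$. The Dambis--Dubins--Schwarz theorem yields
\[
\E'\big[Z_\sigma\1{\sigma<\infty}\big]\le e^\kappa\,\E\big[e^{h(V_\sigma)}\1{\sigma<\infty}\big]+\P\Big(\sup_{u\ge0}(W_u-\varphi(u))>\kappa\Big).
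\]
Take the infimum over $\sigma$, and then let $\kappa\to\infty$.

\ref{T:gauge:2}: Let $A=h(V)$. By Girsanov's theorem, the left-hand side of \eqref{eq:envelope} is at least the probability that $W_u-\varphi(u)\ge\log\varepsilon$ for all $u$. Since $-\varphi$ is an upper function and $-W$ is a Brownian motion, this is at least $1/2$ for small $\varepsilon$. Also $Z_\infty=0$ on $\{A_\infty=\infty\}=\{V_\infty=\infty\}$. Lemma~\ref{L:envelope} gives $\delta(V)\ge\varepsilon\Cp(h(V))/(4e)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:exact}}

\ref{T:exact:b} $\Longrightarrow$ \ref{T:exact:a}: We follow the method of \citet{Ruf} and \citet{LR}. Let $V=[M,M]$ have law $\P$, and let $Z=\Ecal(M)$. We use two facts from \citet{LR}. First, after passing to a path space, there is a probability measure $\Q$, the F\"ollmer measure, with the following properties (their Section~5.1 and Appendices~B and~D). Let $\tau$ be the explosion time of $Z$. Then $N=V-M$ is a continuous local $\Q$--martingale on $\lc0,\tau\lc$ with quadratic variation $V$; we have $\E_\Q[\xi\1{\sigma<\tau}]=\E[Z_\sigma\xi]$ for bounded stopping times $\sigma$ and $\Fcal_\sigma$--measurable $\xi\ge0$; and $Z$ is a uniformly integrable martingale if and only if $N$ has a finite limit at $\tau$, $\Q$--almost surely. Second, an optional process $X\ge0$ on $\lc0,\tau\lc$ has $\Q$--almost surely bounded paths if $\E_\Q[X_\sigma\1{\sigma<\tau}]$ is bounded over all bounded stopping times (their Lemma~3.2).

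For $X_t=\exp(N_t-\Phi(V^t))$ we have $Z_tX_t=\exp(V_t/2-\Phi(V^t))$. By \ref{T:exact:b} and the two facts, $X$ has bounded paths under $\Q$. Since $\Phi$ is a lower functional, $\Q(V_{\tau-}<\infty)=1$. Hence $N$ converges, and \ref{T:exact:a} follows.

\medskip
\ref{T:exact:a} $\Longrightarrow$ \ref{T:exact:b}: The functional will come from the dual of the problem of maximizing the gain of a flow. Dualities of this kind are familiar from causal transport and from stopping problems with a prescribed law; see \citet{ABZ} and \citet{BEES}. We work on the canonical basis and use Subsection~\ref{SS:aux} with $A=V$. Up to nullsets, $\Hcal_k=\sigma(V^{\tau_k})$. Theorem~\ref{T:main} gives $\Cp(V/4)=0$, and hence $V_\infty<\infty$.

\emph{Step 1: discretization.} Let $\gamma$ be the standard normal law. For each $j\in\N$ choose a finite partition of $\R$ into nondegenerate intervals, called $j$--cells. Let $y_j>0$ be the conditional expectation under $\gamma$ of $x\mapsto e^{x-1/2}$ given this partition. We choose the partition so fine that
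\begin{equation}\label{eq:y}
\int\big|y_j(x)-e^{x-1/2}\big|\,\gamma(\dd x)\le2^{-j}.
\end{equation}
Write $Y_k=\prod_{j\le k}y_j(x_j)$ and $Y_0=1$. For $l\le k$, let $\Wcal_{k,l}$ be the set of bounded Borel functions $w(v,x_1,\dots,x_l)\ge0$ that vanish if $\tau_k(v)=\infty$, depend on $v\in\V$ only through $v^{\tau_k(v)}$, and depend on $x_j$ only through its $j$--cell. On $\V\times\D$ we evaluate such functions at $x_j=M_{\tau_j}-M_{\tau_{j-1}}$. If $\tau_k(v)<\infty$, then $x_1,\dots,x_k$ are independent with law $\gamma$ under $\Pi_v$, and $Z_{\tau_k}=\prod_{j\le k}e^{x_j-1/2}$.

Let $\Xcal$ be the set of sequences $F$ with $F_k\in\Wcal_{k,k-1}$ and $\Pi F_k\le1$ for all $k$, identified up to nullsets. Each $F_k$ is a finite vector of elements of $L^\infty(\Hcal_k)$, indexed by the products of cells. The constraint $\Pi F_k\le1$ bounds its entries by a constant that depends only on $k$. So $\Xcal$ is convex and compact in the product of the weak$^*$ topologies. By \eqref{eq:CI}, $\oE[F_{k+1}\mid\Kcal_k]$ has a version in $\Wcal_{k,k}$. Hence $F\in\Xcal$ is a flow if and only if, for all $k$,
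\begin{equation}\label{eq:constraint}
\oE[w(F_k-F_{k+1})]\ge0\quad\text{for all }w\in\Wcal_{k,k}.
\end{equation}
The flows thus form a compact subset of $\Xcal$. The gain $\Gamma_n(F)=\oE[F_nY_n]$ is continuous in $F$, and by \eqref{eq:constraint} it is nonincreasing in $n$ for each flow.

Let $g_n$ be the maximum of $\Gamma_n$ over the flows in $\Xcal$, and $g=\lim_ng_n$. The sets of flows with $\Gamma_n\ge g$ are nonempty, compact, and decreasing in $n$, so they have a common element $F$. Almost surely only finitely many $\Pi F_k$ are nonzero, as $V_\infty<\infty$. Lemma~\ref{L:coupling} gives $\delta(V)\ge g/2$. By \ref{T:exact:a}, $g=0$.

\emph{Step 2: duality.} Fix $n$. Set $w_0=0$ and $w_n=Y_n\1{\tau_n<\infty}$. For $F\in\Xcal$ and $w=(w_1,\dots,w_{n-1})$ with $w_k\in\Wcal_{k,k}$, let
\[
\Lcal(F,w)=\oE[F_nY_n]+\sum_{k=1}^{n-1}\oE[w_k(F_k-F_{k+1})]=\sum_{k=1}^n\oE[F_k(w_k-w_{k-1})].
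\]
If $F$ violates \eqref{eq:constraint} for some $k<n$, then $\inf_w\Lcal(F,w)=-\infty$. Otherwise the infimum is $\oE[F_nY_n]$, and $F$ becomes a flow when its terms after the $n$th are set to zero. So $\max_F\inf_w\Lcal=g_n$. On the other hand, the best $F_k$ for a given $w$ puts all its mass on a best product of cells, or is zero. This gives $\max_F\Lcal(F,w)=\sum_{k\le n}\E[\lambda_k]$, where
\begin{equation}\label{eq:lambda}
\lambda_k(v)=\max_{x_1,\dots,x_{k-1}}\Big(\int w_k(v,x_1,\dots,x_k)\,\gamma(\dd x_k)-w_{k-1}(v,x_1,\dots,x_{k-1})\Big)^+ .
\end{equation}
Note that $\lambda_k\in\Wcal_{k,0}$. The function $\Lcal$ is affine in each argument and continuous in $F$, both domains are convex, and $\Xcal$ is compact. By the minimax theorem (see \citealp{Sion}), the maximum and the infimum can be interchanged. Hence there is a $w$ with $\sum_{k\le n}\E[\lambda_k]\le g_n+1/n$.

Choose $n_1<n_2<\cdots$ with $\sum_i(g_{n_i}+1/n_i)<\infty$. Let $w^i_k$ and $\lambda^i_k$ be the corresponding functions, with $\lambda_k^i=0$ for $k>n_i$. Define
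\[
\Lambda_k=\sum_i\lambda^i_k,\qquad\Phi(v)=\frac12v_\infty-\log\Big(1+\sum_k\Lambda_k(v)\Big)
\]
for bounded $v$, and $\Phi(v)=0$ otherwise. Since $\Lambda_k(V^t)=\Lambda_k(V)\1{\tau_k\le t}$, the supremum in \ref{T:exact:b} equals $1+\sum_k\Lambda_k(V)$, which is integrable.

\emph{Step 3: $\Phi$ is a lower functional.} Let $N$ be a continuous local martingale on $\lc0,\tau\lc$ on some basis, with $N_0=0$. We now write $V=[N,N]$, let $\tau_k$ be the time at which $V$ reaches $k$, and evaluate functions in $\Wcal_{k,l}$ at $v=V^{\tau_k}$ on $\{\tau_k<\tau\}$. By the Dambis--Dubins--Schwarz theorem, after enlarging the space, $N=W_V$ for a Brownian motion $W$ in a filtration $(\Gcal_u)$ such that the event $\{\tau_k<\tau\}$, and $V^{\tau_k}$ on this event, are $\Gcal_k$--measurable. The derivative of $2\log(1+u)$ is square integrable on $\R_+$. So there is an equivalent measure $\Q$ under which $\widetilde W_u=W_u-2\log(1+u)$ is a $(\Gcal_u)$--Brownian motion. This time we take
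\[
x_j=1-(\widetilde W_{j+1}-\widetilde W_j),\qquad j\in\N.
\]
Under $\Q$, the variable $x_j$ is $\Gcal_{j+1}$--measurable, is independent of $\Gcal_j$, and has law $e^{x-1/2}\gamma(\dd x)$. Therefore, on $\{\tau_k<\tau\}$ and for $k\le n_i$,
\begin{equation}\label{eq:super}
\E_\Q\Big[\frac{w^i_k}{Y_k}\,\Big|\,\Gcal_k\Big]=\frac1{Y_{k-1}}\int w^i_k\,\gamma(\dd x_k)\le\frac{w^i_{k-1}+\lambda^i_k}{Y_{k-1}}.
\end{equation}
Here it matters that \eqref{eq:lambda} holds for every $v$, since the law of $V$ is now unrelated to $\P$.

Fix $\kappa>0$ and consider the decreasing events
\[
O_k=\Big\{\tau_k<\tau\text{ and }\sum_{j\le k}\frac{\Lambda_j}{Y_{j-1}}\le\kappa\Big\}\in\Gcal_k.
\]
Multiply \eqref{eq:super} by $\oo_{O_k}$, take expectations, and sum over $k\le n_i$. As $w_0^i=0$, $w^i_k\ge0$, and $w^i_{n_i}=Y_{n_i}$ on $O_{n_i}$, we obtain $\Q(O_{n_i})\le\sum_k\E_\Q[\oo_{O_k}\lambda^i_k/Y_{k-1}]$. Summing over $i$ gives
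\[
\sum_i\Q(O_{n_i})\le\E_\Q\Big[\sum_k\oo_{O_k}\frac{\Lambda_k}{Y_{k-1}}\Big]\le\kappa.
\]
Thus $\Q(\bigcap_kO_k)=0$. Since $\kappa$ was arbitrary, $\sum_k\Lambda_k/Y_{k-1}=\infty$ almost surely on $\{V_{\tau-}=\infty\}$.

By \eqref{eq:y}, $\E_\Q[|y_j(x_j)e^{1/2-x_j}-1|]\le2^{-j}$. So $Y_k\prod_{j\le k}e^{1/2-x_j}$ has a limit in $(0,\infty)$ almost surely. It follows that $1/Y_{k-1}$ is at most a finite random multiple of $e^{\widetilde W_k-k/2}=(1+k)^{-2}e^{W_k-k/2}$. Consequently $\sup_k\Lambda_ke^{W_k-k/2}=\infty$ on $\{V_{\tau-}=\infty\}$. On this event
\[
N_{\tau_k}-\Phi(V^{\tau_k})\ge W_k-\frac k2+\log\Lambda_k,
\]
so $\Phi$ is a lower functional. \qed

\section{Explicit criteria}\label{S:explicit}

In this section ``martingale'' refers to the time set $[0,\infty)$, and the statements range over all stochastic bases. We say that $M$ \emph{has variance rate $v$} if it is a locally square integrable martingale with $M_0=0$, $\Delta M\ge-1$, and $\langle M,M\rangle=\int_0^\cdot v_s\,\dd s$. The R\'enyi process of order two of $M^T$ is then $\langle M,M\rangle^T$. Theorem~\ref{T:main} will be used in the following two ways.
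\begin{enumerate}[label={\rm(\Roman*)}]
\item\label{use:1} If $M$ has variance rate $v$ and $\Cp(\langle M,M\rangle^T)=0$ for all $T<\infty$, then $\Ecal(M)$ is a martingale.
\item\label{use:2} Let $v\ge0$ be progressive with locally integrable paths, and $V_t=\int_0^{t\wedge1}v_s\,\dd s$. If $\Cp(V/4)>0$, then some extension carries a Brownian motion $W$ such that $\Ecal(\sqrt v\cdot W)$ is not a martingale.
\end{enumerate}
For \ref{use:2}, take $\alpha=1/2$ to get a realization $M$ of $(V,0)$ with $\E'[\Ecal(M)_1]<1$. After adjoining an independent Brownian motion, L\'evy's theorem provides $W$ with $M=\sqrt v\cdot W$ on $[0,1]$.

\subsection{Conditions on the marginal laws}

It is classical that $\Ecal(\theta\cdot W)$ is a martingale if $\sup_t\E[e^{\varepsilon\theta_t^2}]<\infty$ for some $\varepsilon>0$; see Section~6.2 of \citet{LS}. The exact condition is the divergence of a logarithmic integral, of the kind that appears in Krein's condition for the moment problem.

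\begin{theorem}[Exact marginal condition]\label{T:marginal}
Let $\mu$ be a law on $\R_+$ and $G(x)=\int_{(x,\infty)}y\,\mu(\dd y)$. The following conditions are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{T:m:a} $\Ecal(\theta\cdot W)$ is a martingale whenever $W$ is a Brownian motion, $\theta$ is progressive and $W$--integrable, and $\theta_t^2$ has law $\mu$ for every $t$.
\item\label{T:m:b} $\Ecal(M)$ is a martingale whenever $M$ has a variance rate $v$ with $\P(v_t>x)\le\mu((x,\infty))$ for all $t$ and $x$.
\item\label{T:m:c} $G(0)<\infty$ and $\displaystyle\int_1^\infty\frac{\log G(x)}{x^2}\,\dd x=-\infty$.
\end{enumerate}
\end{theorem}

For example, if $\mu((x,\infty))=\exp(-x/(\log x)^p)$ for large $x$, these conditions hold if and only if $p\le1$. For $p>0$ no exponential moment is finite.

\begin{proof}
If $G(0)<\infty$, define $x_k(c)=\inf\{x\ge1:G(x)\le e^{-ck}\}$ for $c>0$. By right-continuity, $G(x_k(c))\le e^{-ck}$, and
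\[
\sum_{k\in\N}\frac1{x_k(c)}=\int_1^\infty\#\{k\in\N:G(x)\le e^{-ck}\}\,\frac{\dd x}{x^2}.
\]
This series diverges if and only if \ref{T:m:c} holds.

\ref{T:m:c} $\Longrightarrow$ \ref{T:m:b}: Fix $T$, let $A=\langle M,M\rangle^T$ and $x_k=x_k(2)$, and use the notation \eqref{eq:tau}. On the event
\[
O_k=\big\{\tau_k<\infty\text{ and }\tau_k-\tau_{k-1}<1/(2x_k)\big\}\in\Fcal_{\tau_k}
\]
we have $\int_0^Tv_t\1{v_t>x_k}\dd t\ge1/2$. Hence $\P(O_k)\le2TG(x_k)\le2Te^{-2k}$. Let $\sigma_n$ be the first $\tau_k$ with $k\ge n$ for which $O_k$ occurs, and $\sigma_n=\infty$ if there is none. Choose $l$ with $\sum_{k=n}^l1/(2x_k)>T$. If $\tau_l<\infty$, then $\tau_l\le T$, so one of $O_n,\dots,O_l$ occurs. Thus $A_{\sigma_n}\le l$, and $\sigma_n$ is a cut. We get $\Cp(A)\le2T\sum_{k\ge n}e^{-k}$ for all $n$, and \ref{use:1} applies.

\ref{T:m:b} $\Longrightarrow$ \ref{T:m:a}: This is a special case.

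\ref{T:m:a} $\Longrightarrow$ \ref{T:m:c}: Suppose \ref{T:m:c} fails. Then for large $k$ there are numbers $z_k$ and Borel sets $E_k\subset(z_k,\infty)$ with
\[
\sum_k\frac1{z_k}<\infty,\qquad e^{-k/8}\le m_k<\infty,\quad\text{where } m_k=\int_{E_k}y\,\mu(\dd y).
\]
Indeed, if $G(0)<\infty$ take $z_k=x_k(1/8)/2$ and $E_k=(z_k,\infty)$. Otherwise take $z_k=k^2$ and a sufficiently long bounded interval. The measure $\eta_k=\mu(\cdot\cap E_k)/m_k$ has total mass $d_k\le1/z_k$ and satisfies $\int y\,\eta_k(\dd y)=1$ and $\eta_k\le e^{k/8}\mu$. Fix $n$ so large that $\sum_{k\ge n}d_k<1/2$ and $\sum_{k\ge n}e^{-k/8}\le1/2$. Let $s_{n-1}=0$ and $s_k=s_{k-1}+d_k$. Choose a Borel function $q$ that maps Lebesgue measure on $[s_{k-1},s_k)$ to $\eta_k$ for each $k\ge n$.

Let $J\ge n-1$ be a random integer with $\P(J\ge k)=e^{-k/4}$ for $k\ge n$. The measure $\eta=\sum_{k\ge n}e^{-k/4}\eta_k\le\mu/2$ has total mass $\E[s_J]$. Let $\xi$ have law $(\mu-\eta)/(1-\E[s_J])$, let $U$ be uniform on $[0,1]$, and take $J,\xi,U$ independent. Let $w$ be the function of period one that equals $q$ on $[0,s_J)$ and $\xi$ on $[s_J,1)$. Its expected occupation measure over a period is $\mu$. Hence $v_t=w(t-U)$ has law $\mu$ for every $t$.

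Let $\F$ be the smallest filtration satisfying the usual conditions for which $U$, $\xi$, and $J\1{U>1/2}$ are $\Fcal_0$--measurable and $\zeta=U+s_J$ is a stopping time. On $\{U\le1/2\}$ we have $v_t=\xi$ for $t<U$ and $v_t=q(t-U)$ for $U\le t<\zeta$. So $v$ is progressive, and its paths are locally integrable. Define $V$ as in \ref{use:2} and, with $0/0=0$,
\[
X_t=\1{U\le1/2}\,\frac{\1{t<\zeta}}{\P(t<\zeta\mid U)}.
\]
This is a local martingale: stopping it at $U+s_{k-1}$ on $\{J\ge k\}$ gives a bounded martingale. We have $\E[X_0]=1/2$ and $X_1=0$. If $X_t>0$ and $t-U\in[s_{k-1},s_k)$, then $X_t=e^{k/4}$ and $V_t\ge k-n$. Hence $X\le e^{n/4}e^{V/4}$, and Lemma~\ref{L:frostman}\ref{L:frostman:2} gives $\Cp(V/4)>0$. By \ref{use:2}, condition \ref{T:m:a} fails.
\end{proof}

\subsection{Bene\v{s} type conditions}

\citet{Benes} proved that $\Ecal(\theta\cdot W)$ is a martingale if $\theta$ grows at most linearly in $W$; see \citet{KL} for extensions to processes with jumps. We replace $W$ in the growth bound by a Gaussian process $Y$ whose dependence on the driving noise is arbitrary. Write $Y^*_t=\sup_{s\le t}|Y_s|$.

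\begin{theorem}[Exact growth condition]\label{T:gauss}
Let $H\in(0,1)$, and let $g:\R_+\to[1,\infty)$ be nondecreasing. The following conditions are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{T:g:a} $\Ecal(\theta\cdot W)$ is a martingale whenever $W$ is a Brownian motion and $\theta=|Y|\sqrt{g(|Y|)}$, where $Y$ is a continuous adapted process with the law of fractional Brownian motion of Hurst index $H$.
\item\label{T:g:b} $\Ecal(M)$ is a martingale whenever $M$ has a variance rate $v\le(1+Y^*)^2g(Y^*)$, where $Y$ is a continuous adapted centered Gaussian process with $Y_0=0$ and $\E[(Y_t-Y_s)^2]\le\kappa|t-s|^{2H}$ for some $\kappa>0$.
\item\label{T:g:c} $\displaystyle\int_1^\infty\frac{\dd y}{y\,g(y)^{1/(1+2H)}}=\infty$.
\end{enumerate}
\end{theorem}

For $g(y)=(\log(e+y))^p$ the threshold is $p=1+2H$. The same integral appears in \citet{Gassiat}, who showed that its convergence leads to a strict local martingale when $Y$ is a Riemann--Liouville process positively correlated with $W$. The point of Theorem~\ref{T:gauss} is that no other dependence, and no jump structure, can lower this threshold.

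\begin{proof}
\ref{T:g:c} $\Longrightarrow$ \ref{T:g:b}: Fix $T$, let $A=\langle M,M\rangle^T$, and let $\rho_k$ be the time at which $A$ reaches $4^k$. Put $a=2\E[Y_T^*]+2\sqrt\kappa$ and
\[
O_k=\big\{\rho_k<\infty\text{ and }|Y_t-Y_s|>a(2^k|t-s|^H+1)\text{ for some }s,t\le\rho_k\big\}\in\Fcal_{\rho_k}.
\]
The Gaussian field $(Y_t-Y_s)/(|t-s|^H+2^{-k})$ on $[0,T]^2$ has variance at most $\kappa$ and expected supremum at most $2^{k+1}\E[Y_T^*]$. By the Borell--TIS inequality (Theorem~2.1.1 in \citealp{AT}), the supremum exceeds its mean by more than $r$ with probability at most $e^{-r^2/(2\kappa)}$. Hence $\P(O_k)\le\exp(-2\cdot4^k)$. Let $\sigma_n$ be the first $\rho_k$ with $k\ge n$ for which $O_k$ occurs, and $\sigma_n=\infty$ if there is none. Then $\E[e^{A_{\sigma_n}}\1{\sigma_n<\infty}]\le\sum_{k\ge n}\exp(-4^k)$. By \ref{use:1}, it remains to show that $\sigma_n$ is a cut.

Suppose $l>n$, $\rho_l<\infty$, and none of $O_n,\dots,O_l$ occurs. Write $d_k=\rho_k-\rho_{k-1}$, $z_k=2^{-k}(1+Y^*_{\rho_k})$, and $b=1+a(T^H+1)$. Then $z_k\le b$ for $n\le k\le l$, and
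\[
z_k\le\frac12z_{k-1}+a\,d_k^H+a\,2^{-k},\qquad n<k\le l.
\]
Take $\ell^{1/H}$--norms over $n<k\le l$ and use $\sum_kd_k\le T$. This gives $\|z\|\le(b+\|z\|)/2+a(T^H+1)$, so $\|z\|\le3b$. The bound on $v$ yields $3\cdot4^{k-1}\le d_k4^kz_k^2g(b2^k)$. Since $d_kz_k^2\le(d_k+z_k^{1/H})^{1+2H}$, we obtain
\[
\sum_{k=n+1}^l\Big(\frac{3}{4g(b2^k)}\Big)^{1/(1+2H)}\le T+(3b)^{1/H}.
\]
By \ref{T:g:c}, this is false for some deterministic $l$. For that $l$ we have $A_{\sigma_n}\le4^l$.

\ref{T:g:b} $\Longrightarrow$ \ref{T:g:a}: This is a special case.

\ref{T:g:a} $\Longrightarrow$ \ref{T:g:c}: Suppose \ref{T:g:c} fails. Let $Y$ be fractional Brownian motion on its canonical space, and $V_t=\int_0^{t\wedge1}Y_s^2g(|Y_s|)\,\dd s$. By \ref{use:2} it suffices to prove $\Cp(V/4)>0$.

The numbers $a_k=g(2^{k-2})^{-1/(1+2H)}$ are nonincreasing and summable. For a constant $\lambda$ chosen below, let $d_k=\lambda\sum_{j=0}^k2^{j-k}a_j$. These are summable, and $\lambda a_k\le d_k$ and $d_{k+1}\le3d_k/2$. Fix $n$ with $\sum_{k\ge n}d_k<1$, and let $s_{n-1}=0$ and $s_k=s_{k-1}+d_k$. Take a smooth function $\chi$ supported in $(0,1)$ and equal to one on $[1/3,2/3]$, and set
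\[
\phi_k(t)=\sum_{j=n}^k2^j\chi\Big(\frac{t-s_{j-1}}{d_j}\Big),\qquad k\ge n.
\]
By the spectral representation of $Y$, a smooth function $\phi$ with compact support in $(0,\infty)$ lies in the Cameron--Martin space, with $\|\phi\|^2$ at most a constant times $\int|\widehat\phi(u)|^2|u|^{1+2H}\dd u$. So the $j$th summand has norm at most $\kappa2^jd_j^{-H}$, where $\kappa$ depends only on $H$ and $\chi$. These bounds grow with $j$ by a factor of at least $4/3$. Hence $\|\phi_k\|\le r_k=4\kappa2^kd_k^{-H}$. The Cameron--Martin formula provides centered normal variables $\xi_k$ of variance $\|\phi_k\|^2$ such that
\begin{equation}\label{eq:CM}
\E[f(Y)]=\E\big[f(Y+\phi_k)\,e^{-\xi_k-\|\phi_k\|^2/2}\big]\quad\text{for all Borel }f\ge0.
\end{equation}
If $k>n$ and $2^{k-2}\ge Y_1^*$, then $|Y+\phi_k|\ge2^{k-2}$ on the middle third of $[s_{k-2},s_{k-1}]$. In that case
\begin{equation}\label{eq:Vlower}
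V_{s_{k-1}}(Y+\phi_k)\ge\frac{d_{k-1}}{3}\,4^{k-2}a_k^{-(1+2H)}\ge\frac{\lambda^{1+2H}}{72}\,4^kd_k^{-2H}\ge4r_k^2,
\end{equation}
provided $\lambda$ is large enough in terms of $\kappa$ and $H$. By Chebyshev's inequality and the Borel--Cantelli lemma, $\xi_k\le r_k^2/2$ for large $k$. Therefore
\[
\Theta=\sup_{k\ge n}\Big(\xi_k+\frac12r_k^2-\frac14V_{s_{k-1}}(Y+\phi_k)\Big)<\infty\quad\text{almost surely.}
\]

Let $\sigma$ be a cut. After a change on a nullset we may assume that $\sigma\wedge s$ depends only on the path up to time $s$, for every $s$. Write $\sigma_k=\sigma(Y+\phi_k)$, so that $\sigma_k\wedge s_k=\sigma_{k+1}\wedge s_k$. Let $J$ be the first $k\ge n$ with $\sigma_k<s_k$. The laws of $Y+\phi_k$ and $Y$ are equivalent, so $V_{\sigma_k}(Y+\phi_k)$ is bounded uniformly in $k$. By \eqref{eq:Vlower}, $J<\infty$ almost surely. On $\{J=k\}$ we have $s_{k-1}\le\sigma_k<s_k$. Now \eqref{eq:CM} yields
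\[
\E\big[e^{V_\sigma/4}\1{\sigma<\infty}\big]\ge\sum_{k\ge n}\E\big[e^{V_{s_{k-1}}/4}\1{s_{k-1}\le\sigma<s_k}\big]\ge\sum_{k\ge n}\E\big[e^{-\Theta}\1{J=k}\big]=\E[e^{-\Theta}].
\]
The right-hand side is strictly positive and does not depend on $\sigma$.
\end{proof}

\section{Counterexamples}\label{S:examp}

In the first two examples, $h(u)=u/2+\varphi(u)$ is as in Theorem~\ref{T:gauge}. Since $\varphi$ and $-\varphi$ cannot both be upper functions, they show that no condition of the form $\Cp(h(V))=0$ is equivalent to $\delta(V)=0$. With $\varphi=0$ they exhibit both possible behaviors at $\lambda=\lambda_*=1$ in Corollary~\ref{C:novikov}.

\begin{example}\label{E:1}
Let $\varphi$ be a lower function. We construct $V$ with $\Cp(h(V))=0$ and $\delta(V)\ge1/2$. Let $W$ be a Brownian motion, $Z=\Ecal(W)$, and $\rho_n=\inf\{u:Z_u\ge e^{h(u)+n}\}$. By Girsanov's theorem, $\E[Z_u\1{\rho_n>u}]$ is the probability that a Brownian motion stays below $\varphi+n$ on $[0,u]$. This tends to zero as $u\to\infty$. Choose $u_n\uparrow\infty$ such that it is at most $2^{-n-1}$ for $u=u_n$. Let $\zeta=\inf\{u_n:\rho_n>u_n\}$ and $V_t=t\wedge\zeta$.

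Let $\sigma_n=\rho_n$ on $\{\rho_n\le u_n\}$ and $\sigma_n=\infty$ otherwise. Then $V_{\sigma_n}\le u_n$, and
\[
\E\big[e^{h(V_{\sigma_n})}\1{\sigma_n<\infty}\big]\le e^{-n}\,\E\big[Z_{\rho_n}\1{\rho_n\le u_n}\big]\le e^{-n}.
\]
So $\Cp(h(V))=0$, and in particular $\zeta<\infty$. But the realization $W^\zeta$ satisfies $\E[Z_\zeta]\le\sum_n\E[Z_{u_n}\1{\rho_n>u_n}]\le1/2$. \qed
\end{example}

\begin{example}\label{E:2}
Let $-\varphi$ be a lower function. We construct $V$ with $\delta(V)=0$ and $\Cp(h(V))>0$. Let $h(\zeta)$ be standard exponential and $V_t=t\wedge\zeta$, in its own filtration. The martingale $e^{h(t)}\1{t<\zeta}$ is dominated by $e^{h(V)}$ and has limit zero. So $\Cp(h(V))>0$ by Lemma~\ref{L:frostman}\ref{L:frostman:2}.

Put $\widetilde\varphi=-\varphi+2\log(2+h)$. Since $x\mapsto e^x/(2+x)^2$ is nondecreasing on $\R_+$,
\[
\E\Big[\sup_{t\ge0}e^{V_t/2-\widetilde\varphi(V_t)}\Big]=\E\Big[\frac{e^{h(\zeta)}}{(2+h(\zeta))^2}\Big]=\frac12.
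\]
By Theorem~\ref{T:exact}, it remains to see that $\widetilde\varphi$ is a lower function. Where $h(u)>u$ we have $\widetilde\varphi(u)\le-u/2+2\log(2+u)$. If this happens for arbitrarily large $u$, the claim follows from $W_u/u\to0$. Otherwise $\widetilde\varphi(u)\le-\varphi(u)+2\log(2+u)$ for large $u$, and the right-hand side is a lower function by the Cameron--Martin theorem. \qed
\end{example}

\begin{example}\label{E:3}
The lower bound in Theorem~\ref{T:main} fails if extensions are required to preserve martingales. Let $V_t=t\wedge\zeta$ in its own filtration, where $\zeta$ is exponential with rate $r<1/2$. The martingale $X_t=e^{rt}\1{t<\zeta}$ shows that $\Cp(rV)>0$, so $\delta(V)>0$. Suppose $M$ is a realization on an extension in which $X$ is still a martingale, and let $Z=\Ecal(M)$. On bounded intervals, $Z$ is a continuous square integrable martingale, and $X$ is bounded and of finite variation. So $ZX$ is a martingale, and $1-\E'[Z_\infty]\le\E'[Z_t\1{t<\zeta}]=e^{-rt}$ for all $t$. Thus $Z$ is uniformly integrable. The additional requirement is a property of the joint law of $M$ and $V$, and a criterion based on the law of $V$ cannot make use of it. \qed
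\end{example}

\setlength{\bibsep}{0pt}
\begin{thebibliography}{99}

\bibitem[Acciaio et~al.(2020)]{ABZ} Acciaio, B., Backhoff-Veraguas, J., and Zalashko, A. (2020). Causal optimal transport and its links to enlargement of filtrations and continuous-time stochastic optimization. \emph{Stochastic Process. Appl.}, 130:2918--2953.

\bibitem[Adler and Taylor(2007)]{AT} Adler, R.~J. and Taylor, J.~E. (2007). \emph{Random Fields and Geometry}. Springer.

\bibitem[Bayraktar and Xing(2026)]{BX} Bayraktar, E. and Xing, H. (2026). Necessary and sufficient conditions for the martingale property of stochastic exponentials driven by multi-dimensional diffusions. arXiv:2611.07083.

\bibitem[Beiglb\"ock et~al.(2018)]{BEES} Beiglb\"ock, M., Eder, M., Elgert, C., and Schmock, U. (2018). Geometry of distribution-constrained optimal stopping problems. \emph{Probab. Theory Related Fields}, 172:71--101.

\bibitem[Bene\v{s}(1971)]{Benes} Bene\v{s}, V.~E. (1971). Existence of optimal stochastic control laws. \emph{SIAM J. Control}, 9:446--472.

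\bibitem[Blackwell and Dubins(1963)]{BD} Blackwell, D. and Dubins, L.~E. (1963). A converse to the dominated convergence theorem. \emph{Illinois J. Math.}, 7:508--514.

\bibitem[Cherny and Shiryaev(2001)]{CS} Cherny, A.~S. and Shiryaev, A.~N. (2001). On criteria for the uniform integrability of Brownian stochastic exponentials. In \emph{Optimal Control and Partial Differential Equations}, pages 80--92. IOS Press.

\bibitem[Chikvinidze(2019)]{Chik} Chikvinidze, B. (2019). Necessary and sufficient conditions for the uniform integrability of the stochastic exponential. arXiv:1907.04991.

\bibitem[Gassiat(2019)]{Gassiat} Gassiat, P. (2019). On the martingale property in the rough Bergomi model. \emph{Electron. Commun. Probab.}, 24. arXiv:1811.10935.

\bibitem[Girsanov(1960)]{Girsanov} Girsanov, I.~V. (1960). On transforming a certain class of stochastic processes by absolutely continuous substitution of measures. \emph{Theory Probab. Appl.}, 5:285--301.

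\bibitem[Guyon et~al.(2026)]{GJJ} Guyon, J., Jeannin, T., and Jourdain, B. (2026). The martingale property in Volterra volatility models. arXiv:2610.32684.

\bibitem[Jacod(1984)]{Jacod} Jacod, J. (1984). Une g\'en\'eralisation des semimartingales: les processus admettant un processus \`a accroissements ind\'ependants tangent. In \emph{S\'eminaire de Probabilit\'es XVIII}, pages 91--118. Springer.

\bibitem[Jacod and Shiryaev(2003)]{JS} Jacod, J. and Shiryaev, A.~N. (2003). \emph{Limit Theorems for Stochastic Processes}. Springer, 2nd edition.

\bibitem[Kabanov et~al.(1979)]{KLS} Kabanov, Yu.~M., Liptser, R.~S., and Shiryaev, A.~N. (1979). Absolute continuity and singularity of locally absolutely continuous probability distributions I. \emph{Math. USSR Sb.}, 35:631--680.

\bibitem[Kazamaki(1977)]{Kazamaki} Kazamaki, N. (1977). On a problem of Girsanov. \emph{T\^ohoku Math. J.}, 29:597--600.

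\bibitem[Kazamaki and Sekiguchi(1983)]{KS} Kazamaki, N. and Sekiguchi, T. (1983). Uniform integrability of continuous exponential martingales. \emph{T\^ohoku Math. J.}, 35:289--301.

\bibitem[Klebaner and Liptser(2014)]{KL} Klebaner, F. and Liptser, R. (2014). When a stochastic exponential is a true martingale. Extension of the Bene\v{s} method. \emph{Theory Probab. Appl.}, 58:38--62.

\bibitem[Krylov(2019)]{Krylov} Krylov, N.~V. (2019). A few comments on a result of A.~Novikov and Girsanov's theorem. arXiv:1903.00759.

\bibitem[Larsson and Ruf(2014)]{LR} Larsson, M. and Ruf, J. (2014). Convergence of local supermartingales and Novikov-Kazamaki type conditions for processes with jumps. arXiv:1411.6229, version of November 2014.

\bibitem[L\'epingle and M\'emin(1978)]{LM} L\'epingle, D. and M\'emin, J. (1978). Sur l'int\'egrabilit\'e uniforme des martingales exponentielles. \emph{Z. Wahrsch. Verw. Gebiete}, 42:175--203.

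\bibitem[Liptser and Shiryaev(2001)]{LS} Liptser, R.~S. and Shiryaev, A.~N. (2001). \emph{Statistics of Random Processes I}. Springer, 2nd edition.

\bibitem[Lyons(1990)]{Lyons} Lyons, R. (1990). Random walks and percolation on trees. \emph{Ann. Probab.}, 18:931--958.

\bibitem[Mijatovi\'c and Urusov(2012)]{MU} Mijatovi\'c, A. and Urusov, M. (2012). On the martingale property of certain local martingales. \emph{Probab. Theory Related Fields}, 152:1--30.

\bibitem[Novikov(1972)]{Novikov} Novikov, A.~A. (1972). On an identity for stochastic integrals. \emph{Theory Probab. Appl.}, 17:717--720.

\bibitem[Novikov(1979)]{Novikov79} Novikov, A.~A. (1979). On conditions for uniform integrability of continuous non-negative martingales. \emph{Theory Probab. Appl.}, 24:820--824.

\bibitem[Ruf(2013)]{Ruf} Ruf, J. (2013). A new proof for the conditions of Novikov and Kazamaki. \emph{Stochastic Process. Appl.}, 123:404--421.

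\bibitem[Sion(1958)]{Sion} Sion, M. (1958). On general minimax theorems. \emph{Pacific J. Math.}, 8:171--176.

\bibitem[Sokol(2013)]{Sokol} Sokol, A. (2013). Optimal Novikov-type criteria for local martingales with jumps. \emph{Electron. Commun. Probab.}, 18(39):1--8.

\end{thebibliography}

\end{document}
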